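\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry,amsmath,amssymb,microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\sI}{\mathsf I}
\newcommand{\sM}{\mathsf M}
\newcommand{\sV}{\mathsf V}
\newcommand{\sG}{\mathsf G}
\newcommand{\bh}{\mathbf h}
\newcommand{\res}{\operatorname{res}}
\newcommand{\sg}{\operatorname{sg}}
\newenvironment{proof}{\noindent\textbf{Proof\ }}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\title{Test Vectors for the Doubling Integral in Depth Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a symplectic, orthogonal or unitary group over a $p$-adic field,
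with $p$ odd in the orthogonal and ramified unitary cases. We solve the test
vector problem for the doubling integral of Piatetski-Shapiro and Rallis for
every irreducible representation of $G$ of depth zero. The eigenspaces of
finite dual polar graphs assign weights to the constituents of its parahoric
restrictions. On any constituent of largest weight, the integral of an
explicit section of parahoric level, built from $q$-Krawtchouk polynomials,
is the standard $L$-factor. Neither genericity nor temperedness is assumed.
The same weight gives the conductor and the root number in closed form.
\end{abstract}

\section{Introduction and Notation}

Explicit applications of the doubling method \cite{psr} require local data
whose zeta integral is the standard $L$-factor. Lapid and Rallis \cite{lr}
define this factor for every irreducible representation. Yamana
\cite{yamana} proves that it is the greatest common divisor of the local
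integrals, without exhibiting a section that attains it. The integral has
been evaluated for unramified representations \cite{psr,jsli}, by Liu
\cite{liu} for almost unramified representations of $\mathrm U(r,r)$, and by
Li--Liu \cite{liliu} and Chi \cite{chi} for spherical and almost spherical
representations of ramified even unitary groups. Jin \cite{jin} represents
certain ramified Euler factors of Hecke eigenforms, and Girsch--Zelingher
\cite{gz} study the $\gamma$-factors of certain depth-zero representations.
At a general ramified place one usually takes a section of small support,
whose integral is a volume, and the Euler factor is lost; see \cite{ehls} and
the introduction of \cite{marcil}, where the problem of finding better data is
raised. We treat all irreducible representations of depth zero. These include
all Iwahori-spherical representations.

Theorem~\ref{thm:main} evaluates the integral on a constituent $\sigma$ of a
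parahoric restriction of $\pi$. Each $\sigma$ has a nonempty finite set of
weights $\bh$, and each weight determines a section and a polynomial $B_\bh$,
both explicit. If $\bh$ is as large as $\pi$ allows, the integral acts on the
$\sigma$-isotypic space by an explicit nonzero multiple of
$B_\bh(q^{-s})L(s+\frac12,\pi)$. For a smaller weight there is an additional
polynomial factor, whose degree we determine. Thus every such $\pi$ has an
explicit test vector (Corollary~\ref{cor:test}), and its conductor and root
number can be read from its parahoric restrictions
(Corollary~\ref{cor:epsilon}). Representations of positive depth and twists by
ramified characters are not considered.

No classification of representations is used. Section~\ref{sec:finite}
concerns finite classical groups, and Section~\ref{sec:sections} compares the
sections attached to neighbouring lattices. Section~\ref{sec:integral} shows
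that at a largest weight the normalized integral has no zeros. It is then
fixed by its lowest coefficient and the functional equation. This last step is
the one used by Karameris \cite[Section~6]{karameris} for parahoric
Rankin--Selberg integrals on $\mathrm{GL}_n\times\mathrm{GL}_m$; there the
conductor is an input, whereas here it is a consequence. Three other steps have
classical analogues. Our extremal types correspond to Howe's $K$-types of least
degree \cite{howe}, Lemma~\ref{lem:generation} to the generation theorem for
lattice models of the Weil representation \cite{waldspurger}, and the proof of
Proposition~\ref{prop:eigen} to the recursion between $K$-types for real
groups \cite{boo}.

Let $F$ be a finite extension of $\mathbb Q_p$, and let $E$ be $F$ or a
quadratic field extension of $F$. The symbols $\mathcal O$, $\varpi$ and
$\mathfrak f$ denote the ring of integers, a uniformizer and the residue field
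of $E$. Put $q=|\mathfrak f|$ and $X=q^{-s}$. A \emph{monomial} is a nonzero
constant times an integral power of $X$. Let $V$ be an $E$-space of dimension
$n\geq1$ with a nondegenerate form $\langle\,,\rangle$, symmetric or
alternating if $E=F$ and hermitian otherwise. Let $G$ be its full isometry
group. \emph{We assume $p\neq2$ if the form is symmetric or $E/F$ is ramified.}
We take $\bar\varpi=-\varpi$ if $E/F$ is ramified and $\varpi\in F$ otherwise.
Isotropic always means totally isotropic, and a space is \emph{split} if it has
a Lagrangian, that is, an isotropic subspace of half its dimension.

A lattice $\Lambda$ with dual $\Lambda^\vee$ is a \emph{vertex lattice} if
$\varpi\Lambda^\vee\subseteq\Lambda\subseteq\Lambda^\vee$. Its two reductions
$$
\Lambda_{(1)}=\Lambda/\varpi\Lambda^\vee,\qquad
\Lambda_{(2)}=\Lambda^\vee/\Lambda
$$
carry the nondegenerate forms induced by $\langle\,,\rangle$ and
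$\varpi\langle\,,\rangle$. We say that a form over $\mathfrak f$ has type
$e=0$, $\frac12$ or $1$ if it is symmetric, hermitian or alternating. The types
of the two reductions, which we retain for zero spaces, are
$$
\begin{array}{c|cccc}
G&\text{orthogonal}&\text{symplectic}&\text{unramified unitary}&\text{ramified unitary}\\ \hline
(e_1,e_2)&(0,0)&(1,1)&(\frac12,\frac12)&(0,1)
\end{array}
$$
Put $\rho=(n-1+e_1+e_2)/2$. For a subspace $Y\subseteq V$, let $Y_{(1)}$ and
$Y_{(2)}$ be the images of $Y\cap\Lambda$ in $\Lambda_{(1)}$ and of
$Y\cap\Lambda^\vee$ in $\Lambda_{(2)}$. Their dimensions add up to $\dim Y$.

We use three standard facts about vertex lattices \cite{bt}. The stabilizer
$K_\Lambda$ of $\Lambda$ maps onto the product $\sG_1\times\sG_2$ of the
isometry groups of the reductions; let $K_\Lambda^+$ be the kernel. Vertex
lattices with the same $\dim\Lambda_{(2)}$ are conjugate under $G$. For every
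isotropic $Y$ there is a Witt decomposition $V=Y\oplus V_0\oplus Y^*$ along
which $\Lambda$ and $\Lambda^\vee$ both split. An irreducible smooth
representation $\pi$ of $G$ has \emph{depth zero} if
$\pi^{K_\Lambda^+}\neq0$ for some vertex lattice $\Lambda$.

For a space $V$ over $E$ or over $\mathfrak f$, let $V^-$ be $V$ with the
opposite form. An isometry $g$ of $V$ has the graph
$\Gamma_g=\{(gx,x):x\in V\}$, a Lagrangian of $V^\square=V\oplus V^-$. A
Lagrangian of $V^\square$ meets the two summands in subspaces of equal
dimension, and it is a graph exactly when this dimension is zero.

\section{Weights for Finite Classical Groups}\label{sec:finite}

All spaces in this section are nondegenerate spaces over $\mathfrak f$ of one
fixed type $e$. Let $\sM$ be split of dimension $2N$, and call $N$ its rank.
Let $\sI(\sM)$ be the space of complex functions on its Lagrangians, with the
inner product for which the delta functions are orthonormal. Two Lagrangians
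are adjacent if they meet in dimension $N-1$. The adjacency operator $A$ of
this dual polar graph has the eigenspace decomposition
$$
\sI(\sM)=\bigoplus_h\sI_h(\sM),\qquad h=N+e-2j\quad(0\leq j\leq N),
$$
with eigenvalues
$$
\theta_N(h)=\frac{q^{(N+e+h)/2}-q^{(N+e-h)/2}+1-q^e}{q-1}.
$$
The eigenspaces are mutually orthogonal, and they are pairwise inequivalent
irreducible representations of the isometry group of $\sM$; see \cite{stanton}
and \cite[Section~9.4]{bcn}. We call $h$ the \emph{weight}. For $N=0$ the
space is $\mathbb C$, of weight $e$.

For an isotropic line $\ell$ and a Lagrangian $W$, put
$$
\sM_\ell=\ell^\perp/\ell,\qquad W_\ell=(W\cap\ell^\perp+\ell)/\ell,
\qquad\nu=q^{(N-1+e)/2}.
$$
An isotropic $(N-1)$-space lies in $q^e+1$ Lagrangians. Hence each fibre of
$W\mapsto W_\ell$ consists of one Lagrangian containing $\ell$ and of its
$\nu^2$ neighbours not containing $\ell$. Define
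$u_\ell,d_\ell:\sI(\sM_\ell)\to\sI(\sM)$ by
$$
(u_\ell\phi)(W)=\mathbf1_{\ell\subseteq W}\,\phi(W_\ell),\qquad
(d_\ell\phi)(W)=\nu^{-1}\mathbf1_{\ell\not\subseteq W}\,\phi(W_\ell).
$$

Two combinations of these maps raise and lower the weight.

\begin{lemma}\label{lem:raise}
For $\alpha=\pm1$, the map
$\iota_\ell^\alpha=u_\ell+\alpha q^{\alpha h/2}d_\ell$ sends
$\sI_h(\sM_\ell)$ into $\sI_{h+\alpha}(\sM)$. For $\zeta\in\mathbb C$ one has,
on $\sI_h(\sM_\ell)$,
\begin{equation}\label{eq:expand}
u_\ell+\zeta d_\ell
=\sum_{\beta=\pm1}\frac{1+\beta q^{\beta h/2}\zeta}{1+q^{\beta h}}\,\iota_\ell^\beta.
\end{equation}
In particular $u_\ell$, $d_\ell$ and their adjoints change weights by $\pm1$.
\end{lemma}

\begin{proof}
Let $A'$ be the adjacency operator of $\sM_\ell$. If $\ell\subseteq W$, the
neighbours of $W$ containing $\ell$ correspond to the neighbours of $W_\ell$,
and the other $\nu^2$ neighbours lie over $W_\ell$. Suppose
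$\ell\not\subseteq W$. The $q^e$ neighbours through $W\cap\ell^\perp$ lie over
$W_\ell$, and exactly one of them contains $\ell$. The remaining neighbours do
not contain $\ell$, and $q$ of them lie over each neighbour of $W_\ell$.
Indeed, a hyperplane of $W\cap\ell^\perp$ lies in $q$ further hyperplanes $H$
of $W$, and the Lagrangians through $H$ map bijectively onto the Lagrangians
through the image of $H\cap\ell^\perp$. Therefore
$$
Au_\ell=u_\ell A'+\nu d_\ell,\qquad
Ad_\ell=\nu u_\ell+d_\ell(qA'+q^e-1).
$$
For $\theta=\theta_{N-1}(h)$ we have
$q\theta+q^e-1=\theta+\nu(q^{h/2}-q^{-h/2})$. Thus $u_\ell+zd_\ell$ maps
$\sI_h(\sM_\ell)$ to the $(\theta+\nu z)$-eigenspace of $A$ whenever
$z^2-(q^{h/2}-q^{-h/2})z-1=0$. The roots are $z=\alpha q^{\alpha h/2}$, and for
these $\theta+\nu z=\theta_N(h+\alpha)$. Solving for $u_\ell$ and $d_\ell$
gives \eqref{eq:expand}.
\end{proof}

On bounded weights, a small multiple of $d_\ell$ can be removed by rescaling
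the weight spaces.

\begin{lemma}\label{lem:rescale}
Let $k\in\mathbb R$ and $|\zeta|<q^{(1-k)/2}$. Let $p_k$ be the projection of
$\sI(\sM)$ onto the weights $|h|\leq k$. There are operators $R$ on $\sI(\sM)$
and $R'$ on $\sI(\sM_\ell)$, acting on the weight spaces by nonzero scalars
independent of $\ell$, such that
$$
p_kR(u_\ell+\zeta d_\ell)=p_ku_\ell R'
$$
for every isotropic line $\ell$. If $\zeta$ is real, the scalars can be taken
positive.
\end{lemma}

\begin{proof}
By \eqref{eq:expand}, the scalars must satisfy
$$
R_{h+\beta}\,(1+\beta q^{\beta h/2}\zeta)=R'_h
\qquad\text{whenever }|h+\beta|\leq k.
$$
In this range $\beta h\leq k-1$, so $|q^{\beta h/2}\zeta|<1$. The weights of
$\sM$ and $\sM_\ell$ interlace along a path. Each condition prescribes a
nonzero ratio on one edge of this path, and the ratio is positive if $\zeta$ is
real. The conditions can therefore be solved successively.
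\end{proof}

Now let $\sV$ be any space of dimension $m$, with isometry group $\sG$. Let
$z_h\in\sI_h(\sV^\square)$ be the projection of the delta function at
$\Gamma_1$, normalized by $z_h(\Gamma_1)=1$. This zonal function is a
$q$-Krawtchouk polynomial \cite{stanton}: if $h=m+e-2j$ and
$t=m-\dim(W\cap\Gamma_1)$, then
\begin{equation}\label{eq:zonal}
z_h(W)=\sum_{i=0}^{j}
\frac{(q^{-t};q)_i\,(q^{-j};q)_i\,(-q^{j-m-e};q)_i}{(q^{-m};q)_i\,(q;q)_i}\,q^i,
\qquad (a;q)_i=\prod_{l=0}^{i-1}(1-aq^l).
\end{equation}
For $W=\Gamma_g$ the integer $t$ is the rank of $g-1$.

\begin{definition}
For an irreducible representation $\sigma$ of $\sG$, let $c_h(\sigma)$ be the
scalar
$$
\frac1{|\sG|}\sum_{g\in\sG}z_h(\Gamma_g)\,\sigma(g).
$$
We call $h$ a weight of $\sigma$ if $c_h(\sigma)\neq0$, and we let
$\kappa(\sigma)$ be the largest absolute value of a weight of $\sigma$.
\end{definition}

Every $\sigma$ has a weight, because the delta function at $\Gamma_1$ is a
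combination of the $z_h$. The contragredient $\sigma^\vee$ has the same weights
as $\sigma$. Let $\res:\sI(\sV^\square)\to\mathbb C[\sG]$ be restriction to the
graphs.

The weights describe the image of each eigenspace under this map.

\begin{lemma}\label{lem:restriction}
The space $\res\sI_h(\sV^\square)$ is spanned by the matrix coefficients of the
representations having $h$ as a weight.
\end{lemma}

\begin{proof}
Let $T$ be the projection onto $\sI_h$ followed by $\res$. The operators $T$
and $TT^*$ have the same image, and $TT^*$ is convolution with a positive
multiple of $\res z_h$.
\end{proof}

\begin{remark}
The weights $h\geq m+e-2j$ are spanned by the functions
$\mathbf1_{U\subseteq W}$ with $U$ isotropic of dimension $j$. Hence $\sigma$
has such a weight exactly when it has a vector fixed by the pointwise
stabilizer of a $j$-dimensional subspace of $\sV$. In this sense the weights
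are a variant of the tensor rank of Gurevich and Howe \cite{gh}. We do not use
this description.
\end{remark}

In the next two lemmas $\sV'$ is a second space, of dimension $m'$ and with
isometry group $\sG'$, such that $\sM=\sV'\oplus\sV^-$ is split. Its rank is
$N=(m+m')/2$.

\begin{lemma}\label{lem:bound}
If $\sigma'\boxtimes\sigma$ occurs in $\sI_h(\sM)$, then
$$
\kappa(\sigma')\geq|h|+\frac{m'-m}2,\qquad
\kappa(\sigma)\geq|h|+\frac{m-m'}2.
$$
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first inequality. Write $|h|=\alpha h$
with $\alpha=\pm1$. Choose a $\sigma'$-isotypic $\phi\in\sI_h(\sM)$ and a
Lagrangian $W_0$ with $\phi(W_0)\neq0$. The isotropic subspace $U=0\oplus W_0$
of $\sM^\square$ has $U^\perp/U=\sM$. Applying $\iota^\alpha$ along a full flag
of $U$ turns $\phi$ into a function $\Phi\in\sI_{h+\alpha N}(\sM^\square)$. A
graph meets $U$ trivially, so only the terms $d_\ell$ contribute to its value.
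Thus $\Phi(\Gamma_g)=c\,\phi(gW_0)$ for every isometry $g$ of $\sM$, with
$c\neq0$.

Restrict $\Phi$ to the Lagrangians containing the diagonal copy of $\sV^-$. This
is a composite of $m$ maps $u_\ell^*$. It gives a function
$\Psi\in\sI(\sV'^{\,\square})$ all of whose weights $h'$ satisfy
$\alpha h'\geq|h|+N-m$. Moreover $\res\Psi$ is the function
$g\mapsto c\,\phi((g,1)W_0)$, a nonzero sum of matrix coefficients of
$\sigma'^{\vee}$. By Lemma~\ref{lem:restriction}, one of these $h'$ is a weight
of $\sigma'$.
\end{proof}

Conversely, the weights near a given weight of $\sigma$ suffice to interpolate
its isotypic functions.

\begin{lemma}\label{lem:interpolate}
Let $m'=m-2r$ with $r\geq0$, and let $h$ be a weight of a representation
$\sigma$ of $\sG$. Every $\sigma$-isotypic function on
$\Omega(\sV')=\{W:W\cap\sV'=0\}$ is the restriction of a function in $\sI(\sM)$
with all weights in $[h-r,h+r]$.
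\end{lemma}

\begin{proof}
For $r=0$ we have $\sV'\simeq\sV$, and Lemma~\ref{lem:restriction} applies.
Assume the assertion for $\sV'$. It is enough to deduce it for
$\sV''=(\sV'\cap\ell^\perp)/\ell$, where $\ell\subseteq\sV'$ is an isotropic
line.

The map $W\mapsto W_\ell$ sends $\Omega(\sV')$ to $\Omega(\sV'')$. Fix
$\overline W\in\Omega(\sV'')$, and consider the $q^{N-1+e}$ Lagrangians $W$ over
it that do not contain $\ell$. They satisfy $W\cap\sV'\cap\ell^\perp=0$. Hence
either $W\in\Omega(\sV')$, or $W\cap\sV'$ is an isotropic line $\ell'$ not
orthogonal to $\ell$. Identify
$\sM_\ell\simeq(\ell+\ell')^\perp\simeq\sM_{\ell'}$. Each such $\ell'$ arises
from exactly one $W$, namely $\ell'\oplus\overline W$. There are $q^{m'-2+e}$
such lines and $m'\leq N$, so $\Omega(\sV')\to\Omega(\sV'')$ is onto.

Summation over the fibres is therefore a $\sG$-equivariant surjection from
functions on $\Omega(\sV')$ to functions on $\Omega(\sV'')$. It is induced by
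$\nu d_\ell^*-\sum_{\ell'}u_{\ell'}^*$, which changes weights by $\pm1$.
\end{proof}

At a largest weight, the restriction to the graphs is also injective.

\begin{proposition}\label{prop:injective}
Let $\phi\in\sI_h(\sV^\square)$ be isotypic of type $\sigma'\boxtimes\sigma$,
with $\kappa(\sigma')\leq|h|$ and $\kappa(\sigma)\leq|h|$. If $\res\phi=0$,
then $\phi=0$.
\end{proposition}

\begin{proof}
Write $h=\alpha k$ with $k=|h|$ and $\alpha=\pm1$. Throughout, $\ell$ runs over
the isotropic lines of the first summand $\sV$. A component of $u_\ell^*\phi$ or
$d_\ell^*\phi$ of weight $h+\alpha$ would give $\kappa(\sigma)\geq k+2$ by
Lemma~\ref{lem:bound}. Both functions thus have weight $h-\alpha$. On that
weight $\iota_\ell^{-\alpha}=u_\ell-\alpha q^{(1-k)/2}d_\ell$ has image in
$\sI_{h-2\alpha}$, which is orthogonal to $\phi$. Hence
\begin{equation}\label{eq:harmonic}
u_\ell^*\phi=\alpha q^{(1-k)/2}d_\ell^*\phi .
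\end{equation}

Suppose $\phi\neq0$. Among the subspaces $W\cap\sV^-$ with $\phi(W)\neq0$,
choose one, $Y$, of least dimension $t$. Since $\res\phi=0$, we have $t\geq1$.
Let $\sM=\sV\oplus(Y^\perp/Y)$, with $Y^\perp$ taken in $\sV^-$; its rank is
$m-t$. Identify its Lagrangians with those of $\sV^\square$ containing $Y$. Let
$\Omega$ be the set of those with $W\cap\sV^-=Y$. Let $\xi\in\sI(\sM)$ equal
$\phi$ on $\Omega$ and zero elsewhere.

Let $W\in\Omega$ contain $\ell$, and let $W'$ be another Lagrangian of
$\sV^\square$ over $W_\ell$. Then
$W'\cap\sV^-\subseteq W'\cap\ell^\perp\subseteq W$, so
$W'\cap\sV^-\subseteq Y$. By the choice of $t$, either $W'\in\Omega$ or
$\phi(W')=0$. The constant $\nu$ for $\sM$ is $q^{-t/2}$ times the one for
$\sV^\square$. Consequently \eqref{eq:harmonic} gives, in $\sM$,
$$
\bigl((u_\ell^*+\zeta d_\ell^*)\xi\bigr)(W_\ell)=0
\quad(\ell\subseteq W\in\Omega),\qquad\zeta=-\alpha q^{(1-k-t)/2}.
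$$
The same inclusion shows that the operator
$$
S=\sum_\ell(u_\ell+\zeta d_\ell)u_\ell^*
$$
on $\sI(\sM)$ preserves the space $\mathbb C[\Omega]$ of functions supported on
$\Omega$. The preceding identity says that $\xi$ is orthogonal to
$S\,\mathbb C[\Omega]$. Now $S$ commutes with $\sG\times1$, and $\xi$ is nonzero
and $\sigma'$-isotypic. So $S$ is not onto on the $\sigma'$-isotypic part of
$\mathbb C[\Omega]$, and it kills some nonzero $\xi'$ in that part.

By Lemma~\ref{lem:bound}, the projection $p_{k-t}$ is the identity on the
$\sigma'$-isotypic part of $\sI(\sM)$. As $|\zeta|<q^{(1-k+t)/2}$,
Lemma~\ref{lem:rescale} applies with $k-t$ in place of $k$, and with $R'$
positive definite. The operator $\sum_\ell u_\ell R'u_\ell^*$ also commutes
with $\sG\times1$, so
$$
0=p_{k-t}RS\xi'=\sum_\ell u_\ell R'u_\ell^*\xi'.
$$
Pairing with $\xi'$ gives $u_\ell^*\xi'=0$ for every $\ell$. Every $W\in\Omega$
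meets $\sV$ in dimension $t\geq1$, and hence contains some $\ell$. Thus
$\xi'=0$, a contradiction.
\end{proof}

\section{Sections of Parahoric Level}\label{sec:sections}

We return to the space $V$ over $E$. Let $G^\square$ be the isometry group of
$V^\square$. We realize its degenerate principal series $I(s)$, normalized and
induced from $|\det|^s$ on the stabilizer of $\Gamma_1$, as follows. It is the
space of smooth functions of a Lagrangian $W$ and a Haar measure $\mu$ on $W$
such that
$$
f(W,c\mu)=c^{s+\rho}f(W,\mu)\qquad(c>0),
$$
and $G^\square$ acts by translation. The usual function on $G^\square$ is
$g\mapsto(gf)(\Gamma_1,\mu)$ for a fixed $\mu$. Fix a Haar measure $\mu_0$ on
$V$ giving volume $1$ to some vertex lattice, and transport it to each
$\Gamma_g$ by $x\mapsto(gx,x)$. For an irreducible representation $\pi$ of $G$,
the doubling integral is the operator
$$
Z(s,f)=\int_Gf(\Gamma_g,\mu_0)\,\pi(g)\,dg .
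$$
It satisfies
\begin{equation}\label{eq:equivariance}
Z(s,(g_1,g_2)f)=\pi(g_1)Z(s,f)\pi(g_2)^{-1}.
\end{equation}
A section $f_s$ is \emph{holomorphic} if it is a combination of standard
sections with coefficients in $\mathbb C[X,X^{-1}]$. Put
$$
b(s)=
\begin{cases}
\prod_{j=1}^{\lfloor n/2\rfloor}\zeta_F(2s+n+1-2j),&G\text{ orthogonal},\\[2pt]
\zeta_F(s+\frac{n+1}2)\prod_{j=1}^{n/2}\zeta_F(2s+2j-1),&G\text{ symplectic},\\[2pt]
\prod_{j=1}^{n}L(2s+j,\eta_{E/F}^{\,n-j}),&G\text{ unitary},
\end{cases}
$$
where $\eta_{E/F}$ is the quadratic character attached to $E/F$. Fix a
nontrivial character $\psi$ of $F$. Let $L(s,\pi)$ and $\varepsilon(s,\pi,\psi)$
be the standard local factors of \cite{lr,yamana}, which are the same for $\pi$
and $\pi^\vee$. The first is the reciprocal of a polynomial in $X$ with
constant term $1$, and the second is a monomial. Let $\omega_\pi$ be the central
character.

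\begin{proposition}[Local Factors]\label{prop:local}
There is a rational family of $G^\square$-maps $M(s):I(s)\to I(-s)$, independent
of $\pi$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For a holomorphic section $f_s$, the integral converges for large
$\operatorname{Re}s$, and
$$
Z^\natural(s,f_s)=Z(s,f_s)/L(s+\tfrac12,\pi)
$$
is a Laurent polynomial in $X$. For each $s$ with $\operatorname{Re}s\geq0$, the
resulting map $Z^\natural(s,\cdot):I(s)\to\operatorname{End}(\pi)$ is nonzero.
\item One has
$Z^\natural(-s,M(s)f_s)=\omega_\pi(-1)\,\varepsilon(s+\frac12,\pi,\psi)\,Z^\natural(s,f_s)$.
\item If $\Sigma=\varpi\Sigma^\vee$ is a lattice in $V^\square$ and
$f_s^\circ(W,\mu)=\mu(W\cap\Sigma)^{s+\rho}$, then $M(s)f_s^\circ$ is a monomial
times $b(-s)b(s)^{-1}f_{-s}^\circ$.
\end{enumerate}
\end{proposition}

\begin{remark}
These are known results. Here $M(s)$ is the normalized operator of
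\cite[Section~3]{yamana}, with the factor of the functional equation that does
not depend on $\pi$ absorbed into it. A \emph{good section} is one of the form
$f_s+M(-s)f'_{-s}$ with $f,f'$ holomorphic. Parts (i) and (ii) are
\cite[Theorem~5.2]{yamana}, together with the fact that good sections have no
poles for $\operatorname{Re}s\geq0$. For (iii), the unnormalized operator acts on
$f_s^\circ$ by the Gindikin--Karpelevich quotient $a(s)/b(s)$
\cite[Theorem~3.1]{casselman}, and the normalizing factor is $b(-s)/a(s)$, both
up to monomials.
\end{remark}

\subsection{Neighbouring lattices}

Let $\Sigma$ be a vertex lattice in $V^\square$. The reductions $W_{(1)},W_{(2)}$
of a Lagrangian $W$ are isotropic of total dimension $n$. They are therefore
Lagrangians, and both $\Sigma_{(i)}$ are split. For
$\phi_i\in\sI(\Sigma_{(i)})$ define the holomorphic section
\begin{equation}\label{eq:section}
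[\Sigma;\phi_1,\phi_2]_s(W,\mu)
=\mu(W\cap\Sigma)^{s+\rho}\,\phi_1(W_{(1)})\,\phi_2(W_{(2)}).
\end{equation}

Let $\Sigma\subset\Sigma'$ be vertex lattices of index $q$. They determine
isotropic lines
$$
\ell_1=\varpi\Sigma^\vee/\varpi\Sigma'^{\vee}\subseteq\Sigma'_{(1)},\qquad
\ell_2=\Sigma'/\Sigma\subseteq\Sigma_{(2)},
$$
with $\ell_1^\perp/\ell_1=\Sigma_{(1)}$ and $\ell_2^\perp/\ell_2=\Sigma'_{(2)}$.
Given $\Sigma$, every isotropic line $\ell_2$ arises from one $\Sigma'$, its
inverse image. Given $\Sigma'$, every isotropic line $\ell_1$ arises from one
$\Sigma$, the inverse image of $\ell_1^\perp$.

Passing from one lattice to the other interchanges the maps $u$ and $d$.

\begin{lemma}\label{lem:edge}
Let $\phi_1\in\sI(\Sigma_{(1)})$ and $\phi_2\in\sI(\Sigma'_{(2)})$. Then
\begin{equation}\label{eq:edge-one}
[\Sigma';u_{\ell_1}\phi_1,\phi_2]_s=c\,[\Sigma;\phi_1,d_{\ell_2}\phi_2]_s .
\end{equation}
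If $\phi_1$ has weight $a$ and $\alpha=\pm1$, then
\begin{equation}\label{eq:edge-two}
[\Sigma';\iota^\alpha_{\ell_1}\phi_1,\phi_2]_s
=c'X^{-1}\bigl[\Sigma;\phi_1,(u_{\ell_2}+\alpha q^{-\alpha a/2}X\,d_{\ell_2})\phi_2\bigr]_s .
\end{equation}
The constants $c,c'$ are nonzero and independent of $s$.
\end{lemma}

\begin{proof}
The reductions of a Lagrangian $W$ at the two lattices correspond under the
maps $W\mapsto W_\ell$ of Section~\ref{sec:finite}. If
$W\cap\Sigma'=W\cap\Sigma$, then the first reduction at $\Sigma'$ lies in
$\ell_1^\perp$, so it contains $\ell_1$, while the second reduction at $\Sigma$
does not contain $\ell_2$. Otherwise $W\cap\Sigma$ has index $q$ in
$W\cap\Sigma'$, and both conclusions are reversed. Let $\nu_i$ be the constant
in $d_{\ell_i}$. We obtain \eqref{eq:edge-one} with $c=\nu_2$, and also
$$
\nu_1[\Sigma';d_{\ell_1}\phi_1,\phi_2]_s=q^{s+\rho}[\Sigma;\phi_1,u_{\ell_2}\phi_2]_s .
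$$
The ranks of $\Sigma_{(1)}$ and $\Sigma'_{(2)}$ add up to $n-1$, so
$\nu_1\nu_2=q^\rho$. Combining the two identities gives \eqref{eq:edge-two}
with $c'=\alpha q^{\alpha a/2}\nu_2$.
\end{proof}

\subsection{Generation of the invariant sections}

The following description of the fibres of reduction applies to both $V$ and
$V^\square$.

\begin{lemma}\label{lem:fibres}
Let $\Lambda$ be a vertex lattice in $V$.
\begin{enumerate}[label=(\roman*)]
\item Let $V=Y\oplus V_0\oplus Y^*$ be a Witt decomposition splitting $\Lambda$
and $\Lambda^\vee$, and let $\overline N$ be the unipotent radical of the
stabilizer of $Y^*$. The isotropic subspaces with the same reductions as $Y$
form the orbit of $Y$ under $\overline N\cap K_\Lambda^+$.
\item The Lagrangians of $V^\square$ with the same reductions at
$\Lambda\oplus\Lambda$ as $\Gamma_1$ are the $\Gamma_k$ with $k\in K_\Lambda^+$.
\end{enumerate}
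\end{lemma}

\begin{proof}
Let $\mathfrak r$ be the set of endomorphisms $t$ of $V$ with
$t\Lambda^\vee\subseteq\Lambda$ and $t\Lambda\subseteq\varpi\Lambda^\vee$. It is
stable under adjoints, and $K_\Lambda^+=G\cap(1+\mathfrak r)$. Suppose $Y'$ has
the same reductions as $Y$. By Nakayama's lemma, the projection to $Y$ maps
$Y'\cap\Lambda$ and $Y'\cap\Lambda^\vee$ isomorphically onto $Y\cap\Lambda$ and
$Y\cap\Lambda^\vee$. Hence $Y'=(1+t)Y$ for a map $t:Y\to V_0\oplus Y^*$ whose
extension by zero lies in $\mathfrak r$. Let $t_0$ be its $V_0$-component. If
$Y'$ is isotropic, then $1+t-t_0^*$ belongs to $\overline N\cap K_\Lambda^+$ and
carries $Y$ to $Y'$. The same argument for
$V^\square=\Gamma_1\oplus(V\oplus0)$ shows that a Lagrangian as in (ii) is the
graph of some $1+t$ with $t\in\mathfrak r$. The converse assertions are clear.
\end{proof}

The sections at one lattice generate all sections invariant under
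$1\times K_\Lambda^+$.

\begin{lemma}\label{lem:generation}
For every $s\in\mathbb C$ and every vertex lattice $\Lambda$ in $V$, the space
$I(s)^{1\times K_\Lambda^+}$ is spanned by the $(G\times1)$-translates of the
sections $[\Lambda\oplus\Lambda;\phi_1,\phi_2]_s$.
\end{lemma}

\begin{proof}
Let $f\neq0$ be invariant, and let $t$ be the largest value of
$\dim(W\cap V^-)$ on its support. We subtract a combination of translates so as
to lower $t$, or to reach $f=0$ when $t=0$.

For an isotropic $Y$ of dimension $t$, let $\mathcal X_Y$ be the set of
Lagrangians with $W\cap V^-=Y$. It is a single orbit of $G\times1$ by Witt's
theorem. The support of $f$ meets it in a compact set, by the choice of $t$.
Take a Witt decomposition as in Lemma~\ref{lem:fibres}. Let $G_0$ be the
isometry group of $V_0$, and put $K_0^+=G_0\cap K_\Lambda^+$ and
$\overline N^+=\overline N\cap K_\Lambda^+$. Put
$$
W_Y=(Y\oplus Y)+\{(x,x):x\in V_0\}.
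$$
Let $f_Y=[\Lambda\oplus\Lambda;\delta_1,\delta_2]_s$, where $\delta_i$ is the
delta function at the $i$-th reduction of $W_Y$.

If $W$ is in the support of $f_Y$, then the reductions of $W\cap V$ and of
$W\cap V^-$ are contained in those of $Y$. So these spaces have dimension at
most $t$. If the dimension is $t$, both lie in $\overline N^+Y$ by
Lemma~\ref{lem:fibres}(i). Part (ii) of that lemma, applied to $V_0$, now shows
that the support of $f_Y$ meets $\mathcal X_Y$ in $(\overline N^+K_0^+,1)W_Y$.

The group $\overline NG_0$ acts simply transitively on the open subset of
$\mathcal X_Y$ where $W\cap V\in\overline NY$. We identify sections on this
subset with functions on $\overline NG_0$. Those invariant under $1\times K_0^+$
become right $K_0^+$-invariant functions, and $f_Y$ becomes a nonzero multiple
of the characteristic function of $\overline N^+K_0^+$. Let $a\in G$ act by
$\varpi^{-1},1,\bar\varpi$ on $Y,V_0,Y^*$. Then $(a,1)$ fixes $W_Y$, so
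$(a^j,1)f_Y$ becomes a nonzero multiple of the characteristic function of
$a^j\overline N^+a^{-j}K_0^+$. These compact open subgroups decrease to $K_0^+$.
Hence the translates of $f_Y$ span all compactly supported, locally constant,
right $K_0^+$-invariant functions on $\overline NG_0$.

Partition the compact space of isotropic $t$-spaces in $V$ into finitely many
open sets, each contained in a translate of $\overline NY$. Cutting $f$
according to the position of $W\cap V$, we see that $f$ agrees on $\mathcal X_Y$
with a combination $f'$ of translates of $f_Y$. By invariance, $f=f'$ on
$\mathcal X_{Y'}$ for all $Y'\in K_\Lambda^+Y$. Moreover $f'$ vanishes on
$\mathcal X_{Y'}$ for all other $Y'$ of dimension at least $t$. It remains to
subtract one such $f'$ for each of the finitely many $K_\Lambda^+$-orbits of
isotropic $t$-spaces.
\end{proof}

\subsection{Eigenvalues of the intertwining operator}

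For $x\in\frac12\mathbb Z$, and for a pair of weights $\bh=(h_1,h_2)$ of types
$e_1,e_2$, put
$$
Q_x(X)=\prod_{0\leq i<|x|-1/2}\bigl(1-q^{\,i+1/2-|x|}X\bigr),\qquad
\boxed{B_\bh(X)=Q_{(h_1+h_2)/2}(X)\,Q_{(h_1-h_2)/2}(-X).}
$$
Here $h_1\pm h_2\in\mathbb Z$ and $\deg Q_x=\lfloor|x|\rfloor$. All zeros of
$B_\bh$ satisfy $|X|>1$. In each of the four cases one checks directly that
\begin{equation}\label{eq:spherical-b}
B_{(e_1,\,n+e_2)}(X)=b(s)^{-1}.
\end{equation}
Let $\sg(\bh)=-1$ if $h_1+h_2$ is a negative odd integer, and $\sg(\bh)=1$
otherwise. Put
$$
H_\bh(X)=\sg(\bh)\,X^{-\deg B_\bh}\,\frac{B_\bh(X)}{B_\bh(X^{-1})}.
$$

\begin{proposition}\label{prop:eigen}
There is a monomial $C$ with the following property. Let $\Sigma$ be a vertex
lattice in $V^\square$, let $N$ be the rank of $\Sigma_{(2)}$, and let
$\phi_i\in\sI_{h_i}(\Sigma_{(i)})$. Then
$$
M(s)[\Sigma;\phi_1,\phi_2]_s=C\,X^{N}H_\bh(X)\,[\Sigma;\phi_1,\phi_2]_{-s}.
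$$
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fibres}(i) for $V^\square$, the sections \eqref{eq:section}
span $I(s)^{K_\Sigma^+}$. This space is the sum of the pairwise inequivalent
irreducible representations $\sI_{h_1}\otimes\sI_{h_2}$ of $K_\Sigma$. So $M(s)$
acts on each of them by a scalar $m_{N,\bh}(X)$. It depends on $\Sigma$ only
through $N$, because lattices with the same $N$ are conjugate.

In \eqref{eq:edge-two}, take $\phi_1,\phi_2$ of weights $a_1,a_2$, and expand by
\eqref{eq:expand}. The coefficient of
$[\Sigma;\phi_1,\iota_{\ell_2}^\beta\phi_2]_s$ is a nonzero constant times
$X^{-1}(1+\alpha\beta q^{-x}X)$, where $x=(\alpha a_1-\beta a_2)/2$. Applying
$M(s)$ and comparing with the same identity at $-s$ gives
\begin{equation}\label{eq:recursion}
m_{N-1,(a_1+\alpha,\,a_2)}=X^{-1}g_x^{\alpha\beta}\,m_{N,(a_1,\,a_2+\beta)},
\qquad g_x^{\pm}=\frac{1\pm q^{-x}X}{X\pm q^{-x}}.
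\end{equation}

The functions $X^NH_\bh$ satisfy the same relations. Indeed, $H_\bh$ is
$\sg(\bh)$ times the product of the $g_y^\pm$ over the factors $1\pm q^{-y}X$ of
$B_\bh$. When $\bh$ passes from $(a_1,a_2+\beta)$ to $(a_1+\alpha,a_2)$, the
number $\alpha h_1+\beta h_2$ is unchanged, and $(\alpha h_1-\beta h_2)/2$ moves
from $x-\frac12$ to $x+\frac12$. If $x>0$, then $B_\bh$ gains the factor
$1+\alpha\beta q^{-x}X$. If $x<0$, it loses the factor $1+\alpha\beta q^{x}X$,
and $g_{-x}^\pm=(g_x^\pm)^{-1}$. In both cases $\sg(\bh)$ is unchanged. If
$x=0$, then $B_\bh$ is unchanged and $\sg(\bh)$ is multiplied by
$\alpha\beta=g_0^{\alpha\beta}$.

The relations \eqref{eq:recursion} link every pair $(N,\bh)$ with $N<n$ to one
with $N+1$ in place of $N$. They also link any two consecutive weights for
$N=n$. Hence $C=m_{N,\bh}/(X^NH_\bh)$ is independent of $(N,\bh)$. Taking $N=n$
and $\bh=(e_1,n+e_2)$, Proposition~\ref{prop:local}(iii) and
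\eqref{eq:spherical-b} show that $C$ is a monomial.
\end{proof}

\section{The Doubling Integral in Depth Zero}\label{sec:integral}

\subsection{Weighted types and statement}

Let $\pi$ be an irreducible representation of $G$ of depth zero.

\begin{definition}
A weighted type of $\pi$ is a triple $(\Lambda,\sigma,\bh)$. Here $\Lambda$ is a
vertex lattice in $V$, the representation $\sigma=\sigma_1\boxtimes\sigma_2$ of
$\sG_1\times\sG_2$ is an irreducible constituent of $\pi^{K_\Lambda^+}$, and
$\bh=(h_1,h_2)$ with $h_i$ a weight of $\sigma_i$. Put
$$
\|\bh\|=\max(|h_1|,|h_2|),\qquad\kappa(\pi)=\max_{(\Lambda,\sigma,\bh)}\|\bh\|.
$$
The type is extremal if $\|\bh\|=\kappa(\pi)$.
\end{definition}

Weighted types exist and $\|\bh\|$ takes finitely many values, so \emph{every
$\pi$ of depth zero has an extremal type}. Write $\pi[\sigma]$ for the
$\sigma$-isotypic subspace of $\pi^{K_\Lambda^+}$, and put
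$c_\bh(\sigma)=c_{h_1}(\sigma_1)c_{h_2}(\sigma_2)\neq0$. With the zonal
functions \eqref{eq:zonal}, define
$$
f_{\Lambda,\bh,s}=\mu_0(\Lambda)^{-s-\rho}\,[\Lambda\oplus\Lambda;z_{h_1},z_{h_2}]_s .
$$
Its value at $(\Gamma_g,\mu_0)$ is
\begin{equation}\label{eq:value}
[\Lambda:\Lambda\cap g^{-1}\Lambda]^{-s-\rho}\,
z_{h_1}\bigl((\Gamma_g)_{(1)}\bigr)\,z_{h_2}\bigl((\Gamma_g)_{(2)}\bigr).
\end{equation}
This section is fixed by the diagonal copy of $K_\Lambda$. Its integral
therefore commutes with $K_\Lambda$ and preserves the finite-dimensional space
$\pi[\sigma]$. Normalize the measure on $G$ by $\operatorname{vol}(K_\Lambda)=1$.

\begin{theorem}\label{thm:main}
Let $(\Lambda,\sigma,\bh)$ be a weighted type of $\pi$. If it is extremal, then
for every $v\in\pi[\sigma]$,
$$
\boxed{Z(s,f_{\Lambda,\bh,s})\,v=c_\bh(\sigma)\,B_\bh(q^{-s})\,L(s+\tfrac12,\pi)\,v.}
$$
In general the same formula holds with $P(X)v$ in place of $v$ on the right.
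Here $P$ is a polynomial with coefficients in $\operatorname{End}(\pi[\sigma])$,
of degree exactly $\kappa(\pi)-\|\bh\|$, with constant term $1$ and leading
coefficient $\pm1$.
\end{theorem}

\subsection{Nonvanishing at an extremal type}

In the right half-plane, the section of an extremal type detects every
equivariant map.

\begin{proposition}\label{prop:nonvanishing}
Let $(\Lambda,\sigma,\bh)$ be extremal, and fix $s$ with
$\operatorname{Re}s\geq0$. Let $T:I(s)\to\operatorname{End}(\pi)$ be a nonzero
linear map with the equivariance \eqref{eq:equivariance}. Then
$T(f_{\Lambda,\bh,s})$ is injective on $\pi[\sigma]$.
\end{proposition}

\begin{proof}
Suppose not. The kernel is stable under $K_\Lambda$, so it contains a subspace
$U\simeq\sigma$. Put
$$
\mathcal N=\{f\in I(s):T(f)U=0\}.
$$
This space is stable under $G\times K_\Lambda$. We shall show that it contains
all sections $[\Lambda\oplus\Lambda;\phi_1,\phi_2]_s$. Averaging $f$ over
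$1\times K_\Lambda^+$ does not change $T(f)|_U$, so Lemma~\ref{lem:generation}
then gives $\mathcal N=I(s)$. Since $U$ generates $\pi$, equivariance forces
$T=0$, a contradiction.

Put $\kappa=\kappa(\pi)$. Multiplying the form by $\varpi$ and replacing each
vertex lattice by its dual interchanges the two reductions, and multiplies each
section \eqref{eq:section} by a monomial. The form may become skew-hermitian,
which does not affect Lemma~\ref{lem:edge} or the argument below. We may
therefore assume $\alpha h_1=\kappa$ for some $\alpha=\pm1$.

For a second vertex lattice $\Lambda'$ in $V$, write
$$
\{\Lambda';\phi_1,\phi_2\}=[\Lambda'\oplus\Lambda;\phi_1,\phi_2]_s,\qquad
r(\Lambda')=\tfrac12\bigl(\dim\Lambda_{(1)}-\dim\Lambda'_{(1)}\bigr)
=\tfrac12\bigl(\dim\Lambda'_{(2)}-\dim\Lambda_{(2)}\bigr).
$$
The number $r=r(\Lambda')$ is an integer, because the reductions of
$\Lambda'\oplus\Lambda$ are split.

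\smallskip\noindent\textbf{Large weights.}
Suppose that one of the $\phi_i$ is isotypic of type $\tau'\boxtimes\tau$ for
the isometry groups of $\Lambda'_{(i)}$ and $\Lambda_{(i)}$. If the section is
not in $\mathcal N$, then $\tau'$ occurs in $\pi^{K_{\Lambda'}^+}$ and
$\tau\simeq\sigma_i^\vee$. By the definition of $\kappa$, it follows that
\begin{equation}\label{eq:large-type}
\{\Lambda';\phi_1,\phi_2\}\in\mathcal N
\qquad\text{if }\max(\kappa(\tau'),\kappa(\tau))>\kappa.
\end{equation}
Lemma~\ref{lem:bound} now gives
\begin{equation}\label{eq:large-weight}
\{\Lambda';\phi_1,\phi_2\}\in\mathcal N
\qquad\text{if some $\phi_i$ has pure weight $a$ with }|a|+|r|>\kappa.
\end{equation}

\smallskip\noindent\textbf{Boundary weights.}
We claim that, for all $\Lambda'$ and $\phi_2$,
\begin{equation}\label{eq:boundary}
\{\Lambda';\phi_1,\phi_2\}\in\mathcal N
\qquad\text{if $\phi_1$ has pure weight $a$ with }\alpha a\geq\kappa-r.
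\end{equation}
This follows from \eqref{eq:large-weight} if $r<0$ or $\alpha a>\kappa-r$. So let
$r\geq0$ and $\alpha a=k$, where $k=\kappa-r$. We argue by induction on $r$.

Put $\zeta=\alpha q^{-k/2}X$. As $|X|\leq1$, Lemma~\ref{lem:rescale} applies to
the space $\Lambda'_{(2)}\oplus\Lambda_{(2)}^-$ and gives operators $R,R'$. Let
$\mathcal N_2$ be the space of $\phi_2$ with
$\{\Lambda';\phi_1,\phi_2\}\in\mathcal N$. By \eqref{eq:large-weight}, it
contains $\ker p_k$. An isotropic line $\ell\subseteq\Lambda'_{(2)}$ determines a
vertex lattice $\Lambda''\supset\Lambda'$ with $r(\Lambda'')=r-1$. By
\eqref{eq:edge-two}, for every $\xi$ the section
$\{\Lambda';\phi_1,(u_\ell+\zeta d_\ell)\xi\}$ is a multiple of
$\{\Lambda'';\iota^\alpha\phi_1,\xi\}$. The latter lies in $\mathcal N$ by the
case $r-1$ of \eqref{eq:boundary}. So $\mathcal N_2$ contains the image of
$u_\ell+\zeta d_\ell$. By Lemma~\ref{lem:rescale}, $R\mathcal N_2$ contains the
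image of $u_\ell$. Letting $\ell$ vary, we obtain
\begin{equation}\label{eq:supported}
\{\Lambda';\phi_1,R^{-1}\phi_2\}\in\mathcal N
\qquad\text{if $\phi_2$ is supported on }\{W:W\cap\Lambda'_{(2)}\neq0\}.
\end{equation}
If $r>0$, then $\dim\Lambda'_{(2)}>\dim\Lambda_{(2)}$, so every Lagrangian meets
$\Lambda'_{(2)}$. This proves the inductive step.

If $r=0$, we translate by $G\times1$ to arrange $\Lambda'=\Lambda$. Then $a=h_1$.
Consider the $(K_\Lambda\times K_\Lambda)$-equivariant map
$$
\Theta:\sI_{h_1}(\Lambda_{(1)}^\square)\otimes\sI(\Lambda_{(2)}^\square)
\longrightarrow\operatorname{Hom}(U,\pi),\qquad
\phi_1\otimes\phi_2\longmapsto T\{\Lambda;\phi_1,R^{-1}\phi_2\}\big|_U .
$$
It vanishes when $\res\phi_2=0$, by \eqref{eq:supported}. It also vanishes when
$\res\phi_1=0$: by Proposition~\ref{prop:injective}, every type in the kernel of
$\res$ on $\sI_{h_1}$ is covered by \eqref{eq:large-type}. Thus $\Theta$ factors
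through restriction to $\mathbb C[\sG_1\times\sG_2]$. Since $U\simeq\sigma$, it
factors further through the irreducible summand $\sigma\boxtimes\sigma^\vee$ of
that space. The component of $z_{h_1}\otimes z_{h_2}$ in this summand is nonzero,
because $c_\bh(\sigma)\neq0$. But $R^{-1}z_{h_2}$ is a multiple of $z_{h_2}$, so
$\Theta(z_{h_1}\otimes z_{h_2})=0$ by the choice of $U$. Hence $\Theta=0$, and
\eqref{eq:boundary} is proved.

\smallskip\noindent\textbf{All weights.}
We show by descending induction on $r\geq0$ that every
$\{\Lambda';\phi_1,\phi_2\}$ lies in $\mathcal N$. There are no lattices with
$r>n/2$, so the induction starts. We may assume that $\phi_1$ is
$\sigma_1^\vee$-isotypic under $1\times\sG_1$. By Lemma~\ref{lem:interpolate},
$$
\phi_1=\phi_1'+\sum_\ell u_\ell\xi_\ell,
$$
where every weight $a$ of $\phi_1'$ satisfies $\alpha a\geq\kappa-r$, and $\ell$
runs over the isotropic lines of $\Lambda'_{(1)}$. The term $\phi_1'$ is covered
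by \eqref{eq:boundary}. By \eqref{eq:edge-one}, each
$\{\Lambda';u_\ell\xi_\ell,\phi_2\}$ is a section attached to a lattice
$\Lambda''\subset\Lambda'$ with $r(\Lambda'')=r+1$. It lies in $\mathcal N$ by
induction. The case $\Lambda'=\Lambda$ is the assertion we needed.
\end{proof}

\subsection{The constant term and the functional equation}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
For any weighted type, put
$$
P(X)=\frac{Z^\natural(s,f_{\Lambda,\bh,s})\big|_{\pi[\sigma]}}{c_\bh(\sigma)B_\bh(X)}.
$$
By Proposition~\ref{prop:local}(i), this rational function is regular for
$0<|X|\leq1$. By \eqref{eq:value}, the integral is a power series in $X$ whose
constant term comes from the elements $g\in K_\Lambda$. For these, the
reductions of $\Gamma_g$ are the graphs of the images of $g$ in $\sG_1$ and
$\sG_2$. The constant term on $\pi[\sigma]$ is therefore $c_\bh(\sigma)$, and
$P(0)=1$.

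For $\Sigma=\Lambda\oplus\Lambda$, the integer $N$ of
Proposition~\ref{prop:eigen} is $\dim\Lambda_{(2)}$. The product
$\mu_0(\Lambda)\mu_0(\Lambda^\vee)=q^N\mu_0(\Lambda)^2$ does not depend on
$\Lambda$. Hence the factor $\mu_0(\Lambda)^{-s}$ compensates for $X^N$, and
\begin{equation}\label{eq:M-on-f}
M(s)f_{\Lambda,\bh,s}=C_0\,H_\bh(X)\,f_{\Lambda,\bh,-s},
\end{equation}
where the monomial $C_0$ is independent of $\pi$, $\Lambda$ and $\bh$.
Proposition~\ref{prop:local}(ii) becomes
\begin{equation}\label{eq:fe}
P(X^{-1})=C_0^{-1}\sg(\bh)\,\omega_\pi(-1)\,
\varepsilon(s+\tfrac12,\pi,\psi)\,X^{\deg B_\bh}\,P(X).
\end{equation}
The factor multiplying $P(X)$ is a monomial. So $P$ is regular for $|X|\geq1$ as
well, and it is a polynomial.

Suppose that the type is extremal. By Propositions~\ref{prop:local}(i)
and~\ref{prop:nonvanishing}, $P(X)$ is invertible for $0<|X|\leq1$. By
\eqref{eq:fe}, it is invertible for $|X|\geq1$. Thus $\det P$ is a polynomial
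without zeros, and $\det P=1$. Taking determinants in \eqref{eq:fe} shows that
the monomial there is constant. Hence $P$ is bounded at infinity, and $P=1$. This
proves the first assertion. It also shows that the monomial equals $1$, that is,
\begin{equation}\label{eq:epsilon}
\varepsilon(s+\tfrac12,\pi,\psi)=C_0\,\omega_\pi(-1)\sg(\bh^*)\,X^{-\deg B_{\bh^*}}
\end{equation}
for the weight $\bh^*$ of any extremal type.

For an arbitrary type, $h_1\pm h_2\equiv n+e_1\pm e_2\pmod 2$ and
$\frac12|h_1+h_2|+\frac12|h_1-h_2|=\|\bh\|$. It follows that
\begin{equation}\label{eq:degree}
\deg B_\bh-\|\bh\|\quad\text{depends only on }V.
\end{equation}
Substituting \eqref{eq:epsilon} in \eqref{eq:fe} therefore gives
$$
X^{\kappa(\pi)-\|\bh\|}P(X^{-1})=\sg(\bh)\sg(\bh^*)\,P(X).
$$
Together with $P(0)=1$, this gives the degree and the leading coefficient
of $P$.\hfill$\Box$

\subsection{Test vectors and local constants}

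Dividing by the explicit factor in the theorem produces a good section whose
integral is the $L$-factor.

\begin{corollary}[Test Vectors]\label{cor:test}
Let $(\Lambda,\sigma,\bh)$ be an extremal type of $\pi$, and put
$f_s^\sharp=c_\bh(\sigma)^{-1}B_\bh(X)^{-1}f_{\Lambda,\bh,s}$. Then $f_s^\sharp$
is a good section. For all $v\in\pi[\sigma]$ and $v^\vee\in\pi^\vee$, and for
large $\operatorname{Re}s$,
$$
\boxed{\int_Gf_s^\sharp(\Gamma_g,\mu_0)\,\langle\pi(g)v,v^\vee\rangle\,dg
=L(s+\tfrac12,\pi)\,\langle v,v^\vee\rangle.}
$$
\end{corollary}

\begin{proof}
The identity is Theorem~\ref{thm:main}. The Laurent polynomials $B_\bh(X)$ and
$B_\bh(X^{-1})$ are coprime, so $1=A_1B_\bh(X)+A_2B_\bh(X^{-1})$ with
$A_i\in\mathbb C[X,X^{-1}]$. Thus
$$
B_\bh(X)^{-1}f_{\Lambda,\bh,s}
=A_1f_{\Lambda,\bh,s}+A_2\frac{B_\bh(X^{-1})}{B_\bh(X)}f_{\Lambda,\bh,s}.
$$
By \eqref{eq:M-on-f} at $-s$, the last term is the image of a holomorphic section
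under $M(-s)$.
\end{proof}

The same weight determines the $\varepsilon$-factor. Let $\kappa_0$ be the largest
of the numbers $\dim\Lambda_{(i)}+e_i$, as $\Lambda$ runs over the vertex
lattices of $V$ and $i=1,2$.

\begin{corollary}[Conductor and Root Number]\label{cor:epsilon}
Let $\bh$ be the weight of any extremal type of $\pi$, and let $\mathbf1$ be the
trivial representation of $G$. Then
$$
\boxed{\varepsilon(s,\pi,\psi)=\omega_\pi(-1)\,\sg(\bh)\,
q^{(\kappa_0-\kappa(\pi))(\frac12-s)}\,\varepsilon(s,\mathbf1,\psi).}
$$
\end{corollary}

\begin{proof}
The constant function on the Lagrangians of $\Lambda_{(i)}^\square$ has weight
$\dim\Lambda_{(i)}+e_i$, and no weight has larger absolute value. Hence
$\kappa(\mathbf1)=\kappa_0$, and $\mathbf1$ has an extremal type with both weights
nonnegative. Divide \eqref{eq:epsilon} by the same identity for $\mathbf1$, and
use \eqref{eq:degree}.
\end{proof}

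Suppose that $E/F$ is not ramified, that $V$ has a self-dual lattice, and that
$\psi$ is unramified. Then $\varepsilon(s,\mathbf1,\psi)=1$. The conductor exponent
of $\pi$ is thus $n+e_1-\kappa(\pi)$, and its root number is
$\omega_\pi(-1)\sg(\bh)$.

\begin{remark}[Examples]
Keep these last assumptions, and let $\Lambda$ be self-dual. If
$\pi^{K_\Lambda}\neq0$, the trivial representation $\sigma$ with
$\bh=(n+e_1,e_2)$ is extremal, and $B_\bh=b(s)^{-1}$. The theorem is then the
unramified formula $L(s+\frac12,\pi)/b(s)$ of \cite{psr,jsli}.

Let $G$ be unramified unitary with $n$ even, and suppose that $\pi$ is
Iwahori-spherical with the extremal weight $\bh=(\frac12-n,\frac12)$. Then
\eqref{eq:zonal} reduces to $z_{h_1}=(-q^{1/2})^{-t}$, and
$$
B_\bh(X)=\frac{1}{(1-q^{-n/2}X)\,b(s)},\qquad
\varepsilon(s,\pi,\psi)=-q^{\frac12-s}.
$$
This is the $\varepsilon$-factor found in \cite{liu} for almost unramified
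representations.

Let $\pi$ be the Steinberg representation of $\mathrm{SL}_2(F)$. Its restrictions
at both kinds of vertex lattice give the finite Steinberg representation, whose
weights are $\pm1$. Thus $\kappa(\pi)=1$, and the conductor exponent is $2$. For
$\bh=(-1,1)$ one has $z_{h_1}=(-q)^{-t}$ and $c_\bh(\sigma)=q^{-3}$, and the
integral is
$$
q^{-3}\,\frac{1+q^{-s-1/2}}{1-q^{-s-3/2}}.
$$
\end{remark}

\end{document}
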